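\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\db}{\bar\partial}
\newcommand{\lip}[2]{{}_\Lambda\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tight Gabor frames with Gaussian decay]{Heisenberg modules over noncommutative tori are generated by tight Gabor frames with Gaussian decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gabor frames, noncommutative tori, modulation spaces, GRS condition, Gelfand--Shilov spaces}
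\subjclass{Primary 42C15, 46L08; Secondary 46L80}

\begin{abstract}
Luef proved that the modulation space $M^1_v(\R^d)$ is a finitely generated projective module over the noncommutative Wiener algebra of any lattice, provided that $v$ satisfies the GRS condition. He deduced the existence of tight multi-window Gabor frames with atoms in $M^1_v(\R^d)$. We remove the GRS condition, and we do so with the least possible number of atoms: every lattice carries a tight frame of minimal size whose atoms lie in $M^1_v(\R^d)$ for all submultiplicative weights at once. For symplectically irrational lattices the atoms can even be given Gaussian decay in time and frequency, which is the fastest order permitted by Hardy's theorem. In particular, one such atom suffices whenever the volume of the lattice is less than one. For rational lattices we obtain Gaussian decay when the index gap exceeds a constant depending only on the dimension.
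\end{abstract}
\maketitle

\section{Introduction}
Two subjects meet in this paper. The first is the theory of projective modules over noncommutative tori. Connes \cite{co80} and Rieffel \cite{ri88} completed the Schwartz space to a finitely generated projective module, the {\it Heisenberg module}, over the $C^*$-algebra of a lattice $\Lambda\subset\R^{2d}$. The usual way to carry such a module down to a dense subalgebra is spectral invariance. For the algebra $\mathcal A^1_v(\Lambda,c)$ of series with $\ell^1_v$ coefficients, spectral invariance holds exactly when $v$ satisfies the GRS condition $v(k\lambda)^{1/k}\to1$, see \cite{grle04,gr07}. This excludes exponential weights.

The second subject is Gabor analysis. Let $\pi(x,\omega)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$. The system $\mathcal G(g_1,\dots,g_n;\Lambda)=\{\pi(\lambda)g_i\}$ is a {\it Parseval frame}, that is, a tight frame with bound one, if
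\begin{equation}\label{expansion}
 f=\sum_{i=1}^n\sum_{\lambda\in\Lambda}\langle f,\pi(\lambda)g_i\rangle\pi(\lambda)g_i\qquad\text{for all }f\in L^2(\R^d).
\end{equation}
Luef \cite{lu09} identified such frames with module frames of the Heisenberg module. His main result says that for every lattice and every GRS weight $v$ there is some $n$ for which \eqref{expansion} holds with atoms in $M^1_v(\R^d)$. One may then ask how small $n$ can be, and how well the atoms can be localized.

The first question has been answered. Let $\Lambda^\circ$ be the adjoint lattice and $\nu=[\Lambda:\Lambda\cap\Lambda^\circ]^{1/2}$. We call $\Lambda$ {\it rational} if $\nu<\infty$ and {\it irrational} otherwise. With $1/\infty=0$, put
\[
 n(\Lambda)=\big\lfloor\vol(\Lambda)+(d-1)/\nu\big\rfloor+1 .
\]
Following work of Jakobsen and Luef \cite{jalu} on irrational lattices, Enstad, Thiel and Vilalta \cite{etv} showed that $n(\Lambda)$ Schwartz atoms suffice. Caragea, Kolountzakis and Pfander \cite{ckp,cp}, building on de Dios Pont, Liehr and Taylor \cite{dlt}, showed that fewer do not.

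On the second question, the best result for tight frames on general lattices that we know of is exponential decay at some positive rate, see \cite[Remark 1.4]{cp} and the earlier papers \cite{djj,bj}. It is also observed in \cite{cp} that frames with atoms of Gaussian decay exist by a density argument. But those frames need not be tight, and the decay is in general lost when one inverts the frame operator. For $d=1$, non-tight dual pairs with Gaussian decay can be built from the Weierstrass $\sigma$-function, see \cite{grly} and the work of Janssen cited there.

We prove two results. First, every lattice has a Parseval frame with $n(\Lambda)$ atoms that decay faster than every exponential, in time and in frequency. Hence Luef's theorem holds for {\it every} submultiplicative weight, with the optimal number of atoms, and the atoms do not depend on the weight. Second, there is a constant $\kappa_d$ such that for $n>\vol(\Lambda)+\kappa_d/\nu$ there is a Parseval frame with
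\begin{equation}\label{gauss}
 |g_i(t)|+|\widehat{g_i}(t)|\le Ke^{-\beta|t|^2}\qquad(i=1,\dots,n)
\end{equation}
for some $K,\beta>0$. For irrational lattices this covers every $n\ge n(\Lambda)$, so the number of atoms and the order of decay are both optimal. For rational lattices we do not decide whether \eqref{gauss} is possible when $n(\Lambda)\le n\le\vol(\Lambda)+\kappa_d/\nu$.

The first result is a unitary and unstable relative of Bost's Oka principle \cite{bost}, and we prove it by a change of gauge. The proof of the second borrows ideas from Donaldson's approximately holomorphic sections \cite{don}, from Nash's perturbation of free maps \cite{nash}, and from the description of vector bundles by monads \cite{hor}. As in \cite{etv}, the input from operator algebras is comparison theory.

Section 2 treats the algebras. In Section 3 we construct isometries of Gaussian type between projective modules. Section 4 contains the main result on Gabor frames, and Section 5 records what remains open.

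\section{Noncommutative tori and their Wiener algebras}
Put $r=2d$ and let $\Omega$ be the standard symplectic form on $\R^r$. We write $A=C^*(\Lambda,c)$ for the $C^*$-algebra generated by $\pi(\Lambda)$. Its canonical trace $\tau$ is faithful, and we extend traces to matrices without normalization.

A {\it weight} is an even, measurable, locally bounded, submultiplicative function $v\ge1$ on $\R^r$. Every weight is dominated by some $Ke^{a|z|}$. Let $\varphi(t)=e^{-\pi|t|^2}$ and $V_hf(z)=\langle f,\pi(z)h\rangle$. The space $M^1_v=M^1_v(\R^d)$ is defined by $V_\varphi f\in L^1_v$, and $\mathcal A^1_v=\mathcal A^1_v(\Lambda,c)$ consists of the series $\sum a_\lambda\pi(\lambda)$ with $\sum|a_\lambda|v(\lambda)<\infty$. The following facts hold for all weights, see \cite[Chapters 11--12]{gr01} and \cite[Section 3]{lu09}. The Banach $*$-algebra $\mathcal A^1_v$ acts boundedly on $M^1_v$. For $f,h\in M^1_v$ we have $V_hf\in L^1_v\cap L^\infty_v$. The inner product
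\[
 \lip fh=\sum_{\lambda\in\Lambda}\langle f,\pi(\lambda)h\rangle\pi(\lambda)
\]
is bounded from $M^1_v\times M^1_v$ to $\mathcal A^1_v$.

For $t\in\R^r$ let $W(t)=e^{-\pi ix\cdot\omega}\pi(x,\omega)$, where $(x,\omega)$ is the linear function of $t$ determined by
\begin{equation}\label{weyl}
 W(t)\pi(z)W(t)^{-1}=e^{-it\cdot z}\pi(z)\qquad(z\in\R^r).
\end{equation}
Conjugation by $W(t)$ defines the dual action $\alpha_t$ on $A$. We write $\delta_j$ for the derivative at $t=0$ in the direction $e_j$, both for $\alpha$ and for $W$.

Our first tool takes the place of spectral invariance.

\begin{lemma}\label{gauge}
Let $v$ be any weight, $1\le j\le r$, and $X=-X^*\in M_n(\mathcal A^1_v)$. There are unitaries $U\in M_n(\mathcal A^1_v)$, arbitrarily close to $1$ and with $\delta_jU\in M_n(\mathcal A^1_v)$, such that the coefficients of
$X'=UXU^*+(\delta_jU)U^*$ vanish for large $|\lambda_j|$.
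\end{lemma}
\begin{proof}
For $Y=\sum Y_\lambda\pi(\lambda)$ use the norm $\sum\|Y_\lambda\|v(\lambda)$, and put
\[
 \Phi Y=\sum_{|\lambda_j|\le R}Y_\lambda\pi(\lambda),\qquad GY=\sum_{|\lambda_j|>R}\frac{i}{\lambda_j}Y_\lambda\pi(\lambda).
\]
Both maps commute with the involution, $\|G\|\le1/R$, and $\delta_jG=1-\Phi$. For skew-adjoint $Y$ let $U=e^{-GY}$ and $Z=Y-\Phi Y$. Then $X'=X-Z+\mathcal R(Y)$, where
\[
 \mathcal R(Y)=UXU^*-X-\int_0^1\big(e^{-sGY}Ze^{sGY}-Z\big)\,ds
\]
is skew-adjoint. On the ball $\|Y\|\le\|X\|+1$, the size and the Lipschitz constant of $\mathcal R$ are $O(1/R)$. For large $R$ the equation $Y=X+\mathcal R(Y)$ therefore has a skew-adjoint solution in this ball. It gives $X'=\Phi Y$ and $\|U-1\|=O(1/R)$.
\end{proof}

The second tool is known. For a tracial state $\tau'$ and $a\ge0$ let $d_{\tau'}(a)=\lim\tau'(a^{1/k})$. Put $\rho=d/\nu$.

\begin{theorem}\label{comparison}
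All tracial states of $A$ agree on projections in $M_m(A)$. Let $p\in M_m(A)$ be a projection and let $0\le a\in M_m(A)$ satisfy $\tau(p)+\rho<\inf_{\tau'}d_{\tau'}(a)$. Then there is $\xi$ with $\xi^*\xi=p$ and $\xi\xi^*\in\overline{aM_m(A)a}$.
\end{theorem}
The first assertion is due to Elliott \cite{el84}. The second follows from the bound $(d-1)/\nu$ for the radius of comparison of $A$, which is derived in \cite[Section 4]{etv} from \cite{bkr} and \cite{toms}.

\section{Projective modules and isometries of Gaussian type}
The Heisenberg module $E$ is the completion of $M^1$ with respect to $\lip\cdot\cdot$. It embeds in $L^2(\R^d)$, because $\|f\|_2^2=\tau(\lip ff)$. For a finitely generated projective module $F$, let $\dim F$ be the trace of a projection representing it. For a projection $p\in\End F$ put $\dim p=\dim pF$. By \cite[Theorem 3.4]{ri88}, $\dim E=\vol(\Lambda)$.

\begin{definition}
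A {\rm covariant module} is a finite orthogonal sum of finitely generated projective left Hilbert $A$-modules $F$, each carrying a strongly continuous family of invertible linear maps $W_F(t)$, $t\in\R^r$, such that
\begin{gather*}
 W_F(t)(a\xi)=\alpha_t(a)W_F(t)\xi,\qquad\langle W_F(t)\xi,W_F(t)\xi'\rangle=\alpha_t\langle\xi,\xi'\rangle,\\
 W_F(t)W_F(t')=e^{i\sigma_F(t,t')}W_F(t+t')
\end{gather*}
for a real skew-symmetric bilinear form $\sigma_F$. On a sum, $\sigma_F(t,t')$ denotes the operator given by these scalars on the summands.
\end{definition}

Examples are $E$ and $A^n$. On the module maps $T\in\Hom(F,G)$ we put
\[
 W(t)T=W_G(t)TW_F(t)^{-1},\qquad\sigma(t,t')T=\sigma_G(t,t')T-T\sigma_F(t,t').
\]
Then $W$ is isometric and strongly continuous, respects products and adjoints, and satisfies $W(t)W(t')=e^{i\sigma(t,t')}W(t+t')$. Its generators are again called $\delta_j$. Smooth maps are dense, by mollification.

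\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\Lambda$ is rational, there is a covariant module of dimension $1/\nu$. Otherwise there are covariant modules of arbitrarily small positive dimension.
\item For a covariant module $F$ there are a constant $K$ and unitaries $U_\chi\in\End F$, $\chi\in\R^r$, with $\|(\delta_j+i\chi_j)U_\chi\|\le K$ for all $j$ and $\chi$.
\item A subset of $\End F$ on which $\|T\|$ and all $\|\delta_jT\|$ are bounded is precompact.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\lambda_1,\dots,\lambda_{2l}\in\Lambda$ be independent. Suppose that $\Lambda'\subset\R^{2l}$ has a basis with $\Omega(\lambda'_i,\lambda'_j)\equiv\Omega(\lambda_i,\lambda_j)$ modulo $1$. Then $\pi(\lambda_j')\mapsto\pi(\lambda_j)$ defines a trace-preserving homomorphism from the torus $A'$ of $\Lambda'$ to $A$. If $E'$ is the Heisenberg module of $\Lambda'$, then $A\otimes_{A'}E'$ has dimension $\vol(\Lambda')$. It is covariant for $\alpha_t\otimes W'(t')$, where $t'\cdot\lambda_j'=t\cdot\lambda_j$.

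If $\Lambda$ is irrational, take $l=1$ and a pair $\lambda,m\mu$ with $\Omega(\lambda,\mu)$ irrational and $m\Omega(\lambda,\mu)$ of small fractional part. If $\Lambda$ is rational, the skew normal form gives a basis $\lambda_i,\mu_i$ with $\Omega(\lambda_i,\mu_i)=a_i/\nu_i$ in lowest terms, all other pairings zero, and $\nu=\prod\nu_i$. Take the vectors $\lambda_i,m_i\mu_i$ with $m_i\ge1$ and $m_ia_i\equiv1$ modulo $\nu_i$, and take $\Lambda'=\Z^d\times\prod\nu_i^{-1}\Z$ with suitably oriented basis.

(2) Let $\lambda\in\Lambda$ be nearest to $\chi$. Conjugation by $\pi(\lambda)$ on $A$ equals some $\alpha_t$, and $t$ can be taken in a fixed bounded set since $\alpha$ is periodic. Then $U_\chi\xi=W_F(t)^{-1}(\pi(\lambda)\xi)$ is a unitary module map, and $\delta_jU_\chi=-i(\lambda_j+2\sigma_F(e_j,t))U_\chi$.

(3) Approximate an isometry $F\to A^m$ by a smooth map and take its polar part $\iota$, a smooth isometry. The matrices $\iota T\iota^*$ are bounded together with their first derivatives. So their Fej\'er means converge uniformly, and each Fej\'er mean has finite rank.
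\end{proof}

We call $T$ {\it entire} if $t\mapsto W(t)T$ extends holomorphically to $\mathbb C^r$, and we then write $T(y)=W(iy)T$. Thus $(ST)(y)=S(y)T(y)$ and $T^*(y)=T(-y)^*$. More generally, a {\it section} is a function $s\colon\R^r\to\Hom(F,G)$ for which $(t,y)\mapsto W(t)s(y)$ is $C^1$. We put
\[
 \|s\|_C=\sup_ye^{-C|y|^2}\|s(y)\|.
\]
The entire maps with $\|T\|_C<\infty$ form a Banach space. We call $T$ {\it Gaussian} if it lies in one of these spaces. Sums, products and adjoints of Gaussian maps are Gaussian. Define
\[
 \nabla_j=\partial_{y_j}-i\sigma(e_j,y),\qquad\db_j=\nabla_j-i\delta_j,\qquad\Gamma_{y,u}=e^{i\sigma(y,u)}.
\]
The operators $\nabla_j$ and $\delta_j$ obey the Leibniz rule and commute with adjoints. The isometries $\Gamma_{y,u}$ respect products and adjoints and commute with $W$. Moreover,
\begin{equation}\label{transport}
 \nabla_j\Gamma_{y,u}\xi=-i\sigma(e_j,y-u)\Gamma_{y,u}\xi,\qquad
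 \Gamma_{y,u}\Gamma_{u,u'}=e^{i\sigma(y-u,u-u')}\Gamma_{y,u'}.
\end{equation}
In particular $\Gamma_{y,u}$ is parallel transport along the segment from $u$ to $y$. For entire $T$, the group law gives
\begin{equation}\label{continuation}
 \db T=0,\qquad T(y)=\Gamma_{y,u}W(i(y-u))T(u).
\end{equation}

To study a section near $y$ we use the following function of $\zeta=t+iw\in\mathbb C^r$:
\begin{equation}\label{local}
 f(\zeta)=e^{2iCy\cdot\zeta}e^{\sigma(t,w)}W(t)\Gamma_{y,y+w}s(y+w).
\end{equation}
It satisfies $f(0)=s(y)$ and $\|f(\zeta)\|\le\|s\|_Ce^{C|y|^2+C|w|^2+K|t||w|}$. Since $\partial_{t_j}W(t)=W(t)(\delta_j-i\sigma(t,e_j))$, the function $(\partial_{w_j}-i\partial_{t_j})f$ is given by \eqref{local} with $\db_js$ in place of $s$. If $s=T$ is entire and $\|T\|_C<\infty$, then $f$ is holomorphic, and Cauchy's estimate yields
\begin{equation}\label{cauchy}
 \|(\delta_j+2iCy_j)T\|_C=\|(\nabla_j-2Cy_j)T\|_C<\infty.
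\end{equation}

In the rest of this section, $b$ denotes positive constants depending only on $d$. Constants $K$ may depend on all fixed data, but not on the large parameter $C$.

\begin{lemma}\label{projection}
Let $C$ be large and let $s$ be a section with $\|s\|_C+\|\db s\|_C<\infty$. There are entire maps $s_u$, $u\in\R^r$, with
\[
 \|s_u(y)\|\le bC^{r/2}\|s\|_C\,e^{C|y|^2-\frac34C|y-u|^2},
\]
such that the entire map $\Pi s=\int s_u\,du$ satisfies
\[
 \|\Pi s-s\|_C\le KC^{-1/2}(\|s\|_C+\|\db s\|_C).
\]
\end{lemma}
\begin{proof}
Let $s_u$ be the entire map whose value at $u$ is
\[
 (C/\pi)^r\int e^{-C|t|^2/5+2iCu\cdot t}\,W(t)s(u)\,dt .
\]
Put $w=u-y$ and $\zeta=t+iw$. By \eqref{continuation} and the group law,
\[
 s_u(y)=(C/\pi)^r\int e^{-C\zeta\cdot\zeta/5+2iCu\cdot\zeta}\,e^{-\sigma(t,w)}W(t)\Gamma_{y,u}s(u)\,dt.
\]
The integrand has norm at most $\|s\|_C\exp(C|y|^2-\frac45C|w|^2-\frac15C|t|^2+K|t||w|)$. This proves the first bound.

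Take $f$ from \eqref{local} and put $\Phi=e^{\frac45C\zeta\cdot\zeta}f$. As $2iw\cdot\zeta=\zeta\cdot\zeta-|\zeta|^2$, we get
\[
 \Pi s(y)=(C/\pi)^r\iint e^{-C|\zeta|^2}e^{-2\sigma(t,w)}\Phi(\zeta)\,dt\,dw .
\]
For large $C$, the norms of $\Phi$ and $\partial\Phi/\partial\bar\zeta_j$ are at most $e^{C|y|^2+0.9C|\zeta|^2}$ times $\|s\|_C$ and $\|\db_js\|_C$, respectively. Deleting the factor $e^{-2\sigma(t,w)}$ thus changes the result by at most $KC^{-1}e^{C|y|^2}\|s\|_C$.

Let $m(R)$ be the mean of $\Phi$ on the sphere $|\zeta|=R$. The rotational derivative $\sum(\zeta_j\partial_{\zeta_j}-\bar\zeta_j\partial_{\bar\zeta_j})\Phi$ has mean zero, so $m'(R)$ is the mean of $2R^{-1}\sum\bar\zeta_j\partial_{\bar\zeta_j}\Phi$. Hence
\[
 \|m(R)-s(y)\|\le bR\,e^{C|y|^2+0.9CR^2}\|\db s\|_C.
\]
Integration against the probability density $(C/\pi)^re^{-C|\zeta|^2}$ completes the proof.
\end{proof}

We shall embed one module into another in small pieces, so we must work in the complement of an isometry $S$ that has already been built. The idempotent $(1-SS^*)(y)$ may be very large. We therefore replace it by a projection obtained from the graph of $S$.

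Let $S\colon P\to M$ be a Gaussian isometry of covariant modules, where $P=0$ is allowed. Put $V=M\oplus P$ and $J=1\oplus(-1)$, and let $\ell(y)\in\End V$ be the orthogonal projection onto the range of $\binom{S(y)}1$.

\begin{definition}
The isometry $S$ is {\rm tame} if all $\nabla_j\ell$ and $\delta_j\ell$ are bounded on $\R^r$.
\end{definition}

For sections between two such modules $V_1,V_2$ put $s^\star(y)=J_1s(-y)^*J_2$. This operation reverses products, preserves entire maps and the norms $\|\cdot\|_C$, and satisfies $\db(s^\star)=-(\db s)^\star$. The identity $S(-y)^*S(y)=1$ means that $\ell^\star\ell=0$. So
\[
 p=1-\ell-\ell^\star
\]
is a projection. It satisfies $p^\star=p$ and $p(0)=(1-SS^*)\oplus0$, and by continuity $\dim p(y)=\dim M-\dim P$. Differentiating $\ell\binom S1=\binom S1$ gives $(\db\ell)\ell=0$, and therefore
\begin{equation}\label{triangular}
 \db\ell=\ell(\db\ell)(1-\ell),\qquad\db\ell^\star=(1-\ell^\star)(\db\ell^\star)\ell^\star .
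\end{equation}

Now fix two tame isometries $S_i\colon P_i\to M_i$, $i=1,2$, with data $V_i,J_i,\ell_i$. Denote their projections $1-\ell_i-\ell_i^\star$ by $p$ for $i=1$ and by $q$ for $i=2$. A section $s$ of $\Hom(V_1,V_2)$ is {\it admissible} if $s=(1-\ell_2^\star)s(1-\ell_1)$. This holds, for instance, if $s=qsp$.

\begin{lemma}\label{correction}
Let $C$ be large. For each admissible section $s$ with $\|s\|_C+\|\db s\|_C<\infty$ there is an admissible entire $T$ with $\|T-s\|_C\le KC^{-1/2}(\|s\|_C+\|\db s\|_C)$.
\end{lemma}
\begin{proof}
The map $\mathsf n(s)=s-(1-\ell_2^\star)s(1-\ell_1)$ is idempotent. If $T$ is entire, then
\[
 \db\,\mathsf n(T)=(\db\ell_2^\star)T(1-\ell_1)+(1-\ell_2^\star)T\,\db\ell_1 .
\]
By \eqref{triangular}, the right side involves $T$ only through $\ell_2^\star T=\ell_2^\star\mathsf n(T)$ and $T\ell_1=\mathsf n(T)\ell_1$. Hence $\|\db\,\mathsf n(T)\|_C\le K\|\mathsf n(T)\|_C$.

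Put $T_0=\Pi s$ and $T_{m+1}=T_m-\Pi\,\mathsf n(T_m)$. Then $\mathsf n(T_0)=\mathsf n(\Pi s-s)$ and $\mathsf n(T_{m+1})=\mathsf n\big(\mathsf n(T_m)-\Pi\,\mathsf n(T_m)\big)$. By Lemma \ref{projection}, $\|\mathsf n(T_m)\|_C$ shrinks by a factor $KC^{-1/2}$ at each step. The limit of $T_m$ is the required map.
\end{proof}

Next we place an approximate isometry from $p$ to $q$ at each point of a fine grid. Write $\hat y=\sqrt C\,y$, and $y_k=k/\sqrt C$ for $k\in\Z^r$.

\begin{lemma}\label{colours}
Let $L\ge1$, $\eta>0$ and $N=1+2\,\#\{l\in\Z^r:|l|\le2L\}$. Suppose that $N\dim p+\rho<\dim q$. For all large $C$ there are sections $\psi_k=q\psi_kp$, $k\in\Z^r$, with $\|\psi_k(y)\|\le2$ and
\begin{enumerate}
\item[(a)] $\|\nabla_j\psi_k(y)\|+\|(\delta_j+2i\sqrt Ck_j)\psi_k(y)\|\le K(1+|\hat y-k|)$, with $K$ independent of $k$;
\item[(b)] $\|\psi_l(y)^*\psi_k(y)-\mathbf 1_{k=l}\,p(y)\|\le\eta$ if $|\hat y-k|\le L$ and $|\hat y-l|\le L$;
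\item[(c)] $\|\psi_l^\star(y)\psi_k(y)-\mathbf 1_{k=l}\,p(y)\|\le\eta$ if $|\hat y-k|\le L$ and $|\hat y+l|\le L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Join $k\ne l$ if $|k-l|\le2L$ or $|k+l|\le2L$. This graph has degree less than $N$, so $\Z^r$ splits into $N$ classes containing no edges. One class after another, we choose $\xi_k\in\Hom(V_1,V_2)$ with
\begin{equation}\label{frequency}
 \|\xi_k\|\le2,\qquad\|(\delta_j+2i\sqrt Ck_j)\xi_k\|\le K .
\end{equation}
The constant may grow with the class, but there are only $N$ classes.

Given $k$, write $p_k=p(y_k)$ and $q_k=q(y_k)$. Let $l$ run through the earlier classes, and list the maps
\[
 \Gamma_{y_k,y_l}\xi_l\quad(|k-l|\le2L),\qquad J_2(\Gamma_{y_k,-y_l}\xi_l)J_1\quad(|k+l|\le2L).
\]
There are at most $N-1$ of them. Let $D_k$ be the sum of $q_k\xi p_k\xi^*q_k$ over the maps $\xi$ in this list. Then $d_{\tau'}(D_k)\le(N-1)\dim p$ for all $\tau'$. Also $\|\delta_jD_k\|\le K$, because the frequencies in \eqref{frequency} cancel in $\xi p_k\xi^*$.

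Take $U=U_{2\sqrt Ck}\in\End V_2$ from Lemma \ref{basic}(2). By Lemma \ref{basic}(3), the triples $(p_k,U^*q_kU,U^*D_kU)$ lie in a compact set that is independent of $k$ and $C$. We may assume that each triple $(p',q',D)$ of this set consists of projections of dimensions $\dim p$ and $\dim q$ and an element $0\le D=q'Dq'$ with $d_{\tau'}(D)\le(N-1)\dim p$ for all $\tau'$. Indeed, these conditions are closed. For such a triple, $a=(\frac18\eta^2q'-D)_+$ satisfies
\[
 d_{\tau'}(a)\ge\dim q-(N-1)\dim p>\dim p+\rho .
\]
Theorem \ref{comparison} gives $\xi=q'\xi$ with $\xi^*\xi=p'$ and $\|\xi^*D\xi\|\le\eta^2/8$. By density and compactness, there is a fixed finite set of smooth maps of norm at most $2$ such that for every triple one of them satisfies
\[
 \|p'\xi^*q'\xi p'-p'\|<\eta/2,\qquad\|\xi^*D\xi\|<\eta^2/4 .
\]
Choose such a $\xi$ for our triple and put $\xi_k=U\xi$. Then \eqref{frequency} holds, and
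\begin{equation}\label{orth}
 \|p_k\xi_k^*q_k\xi_kp_k-p_k\|<\eta/2,\qquad\|p_k\xi'^*q_k\xi_k\|<\eta/2\quad\text{for all listed }\xi'.
\end{equation}

Define $\psi_k(y)=q(y)(\Gamma_{y,y_k}\xi_k)p(y)$. Property (a) follows from \eqref{transport}, \eqref{frequency} and tameness. Tameness also gives $\|p(y)-\Gamma_{y,u}p(u)\|\le K|y-u|$, and the same for $q$. Note further that
\[
 \psi_l^\star(y)^*=q(y)J_2(\Gamma_{y,-y_l}\xi_l)J_1\,p(y).
\]
Transporting to $y_k$ by \eqref{transport}, we see that (b) for $l=k$, and both (b) and (c) for $l$ in an earlier class, follow from \eqref{orth} up to errors $KC^{-1/2}$. The case of a later $l$ follows by applying $*$ or $\star$.

It remains to treat (c) for $k=l$. Here $|y|,|y_k|\le LC^{-1/2}$. Since $J_1p(0)=p(0)$ and $q(0)J_2=q(0)$, we have $\|\psi_k^\star(y)-\psi_k(y)^*\|\le KC^{-1/2}$. So this case also follows from \eqref{orth}.
\end{proof}

The following proposition is the central step. It is essential that $N$ does not depend on $S_1$ and $S_2$.

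\begin{proposition}\label{step}
There is an integer $N$, depending only on $d$, with the following property. Let $S_i\colon P_i\to M_i$ be tame isometries with
\[
 N(\dim M_1-\dim P_1)+\rho<\dim M_2-\dim P_2 .
\]
Then there is a Gaussian map $T\colon M_1\to M_2$ with $T^*T=1-S_1S_1^*$ and $S_2^*T=0$. If $P_1=0$, one can arrange that $(S_2,T)\colon P_2\oplus M_1\to M_2$ is tame.
\end{proposition}
\begin{proof}
We use Lemma \ref{colours}. The number $\theta=\eta+e^{-L^2/8}$ will be required to be smaller than a constant depending only on $d$. This fixes $L$, $\eta$ and $N$. Afterwards $C$ is taken large.

{\it Step 1: an approximate solution.} Put
\[
 a_k(y)=e^{2k\cdot\hat y-|k|^2}=e^{|\hat y|^2-|\hat y-k|^2},\qquad Z=\sum_ke^{-2|k|^2},\qquad x_0=Z^{-1/2}\sum_ka_k\psi_k .
\]
We have $\db_j(a_k\psi_k)=a_k\big(\nabla_j-i(\delta_j+2i\sqrt Ck_j)\big)\psi_k$. So $\|x_0\|_C\le b$ and, by (a), $\|\db x_0\|_C\le K$. Since $a_k(-y)a_k(y)=e^{-2|k|^2}$,
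\[
 x_0^\star x_0-p=Z^{-1}\sum_{k,l}a_l(-y)a_k(y)\big(\psi_l^\star\psi_k-\mathbf 1_{k=l}\,p\big).
\]
Apply (c) where $|\hat y-k|,|\hat y+l|\le L$, and bound the bracket by $5$ elsewhere. Treat $x_0^*x_0$ in the same way, using (b). For small $\theta$ this gives
\begin{equation}\label{approx}
 \|x_0^\star x_0-p\|_{2C}\le b\theta,\qquad x_0(y)^*x_0(y)\ge b^{-1}e^{2C|y|^2}p(y).
\end{equation}

{\it Step 2: the linearized equation.} Let $\eps=p\eps p$ be a section with $\|\eps\|_{2C}<\infty$ and $\|\db\eps\|_{2C}\le K\|\eps\|_{2C}$. We claim that there is an admissible entire $h$ with
\begin{equation}\label{linear}
 \|h\|_C\le b\|\eps\|_{2C},\qquad\|x_0^\star hp-\eps\|_{2C}\le b\theta\|\eps\|_{2C}.
\end{equation}
Normalize $\|\eps\|_{2C}=1$ and apply Lemma \ref{projection} with $2C$ in place of $C$. Let $\eps^{(k)}$ be the integral of $\eps_u$ over the cube $-y_k+[0,C^{-1/2})^r$. These maps are entire, their sum is $\Pi\eps$, and
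\[
 \|\eps^{(k)}(y)\|\le b\,e^{2|\hat y|^2-\frac54|\hat y+k|^2}.
\]
Put $\psi_k'(y)=J_2\psi_k(-y)J_1$ and
\[
 h_0(y)=Z^{1/2}\sum_ka_k(-y)^{-1}\psi_k'(y)\,\eps^{(k)}(y)\,p(y).
\]
Then $h_0=qh_0p$, and the $k$th term has norm at most $be^{|\hat y|^2-\frac14|\hat y+k|^2}$. The function $a_k(-y)^{-1}$ is a constant multiple of $a_k(y)$, and $\psi_k'$ satisfies (a) with $|\hat y+k|$ on the right. Hence $\|h_0\|_C\le b$ and $\|\db h_0\|_C\le K$. Furthermore,
\[
 x_0^\star h_0-p(\Pi\eps)p=\sum_{k,l}\frac{a_l(-y)}{a_k(-y)}\big(\psi_l^\star\psi_k'-\mathbf 1_{k=l}\,p\big)\eps^{(k)}p .
\]
By (b) at the point $-y$, the bracket has norm at most $\eta$ when $|\hat y+k|,|\hat y+l|\le L$. The other factors contribute at most $be^{2|\hat y|^2-|\hat y+l|^2-\frac14|\hat y+k|^2}$. So the sum has $\|\cdot\|_{2C}$-norm at most $b\theta$. Finally $\|\Pi\eps-\eps\|_{2C}\le KC^{-1/2}$, and Lemma \ref{correction} replaces $h_0$ by an admissible entire $h$ at a cost $KC^{-1/2}$. This proves \eqref{linear}.

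{\it Step 3: iteration.} For admissible entire $x$ put $Y=1-x^\star x$ and $\eps(x)=pYp$. Then $\eps(x)^\star=\eps(x)$. Admissibility gives $pY\ell_1=0$ and $\ell_1^\star Yp=0$, while \eqref{triangular} gives $(\db p)\ell_1=0$ and $\ell_1^\star\db p=0$. Consequently
\[
 \db\eps(x)=(\db p)\eps(x)+\eps(x)\,\db p ,
\]
so Step 2 applies to $\eps(x)$ with a constant $K$ independent of $x$.

By Lemma \ref{correction} there is an admissible entire $x_1$ with $\|x_1-x_0\|_C\le\theta$, and then $\|\eps(x_1)\|_{2C}\le b\theta$. Given $x_m$, let $h_m$ solve \eqref{linear} for $\eps_m=\eps(x_m)$, and put $x_{m+1}=x_m+\frac12h_m$. Then
\[
 \eps_{m+1}=\eps_m-\tfrac12p(x_m^\star h_m+h_m^\star x_m)p-\tfrac14ph_m^\star h_mp ,
\]
and therefore
\[
 \|\eps_{m+1}\|_{2C}\le b\big(\theta+\|x_m-x_0\|_C+\|\eps_m\|_{2C}\big)\|\eps_m\|_{2C}.
\]
If $\theta$ is small in terms of $d$, induction shows that the errors are halved at each step. The limit $x$ of $x_m$ is admissible and entire, with $\|x-x_0\|_C\le b\theta$ and $px^\star xp=p$.

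At $y=0$ we have $x=(\ell_2+q)x$, $\ell_2J_2\ell_2=0$ and $qJ_2=q$, so that $x^*J_2x=x^*qx$. Hence $T=q(0)\,x\,p(0)$, regarded as a map $M_1\to M_2$, satisfies $T^*T=1-S_1S_1^*$ and $S_2^*T=0$. It is a product of Gaussian maps.

{\it Step 4: tameness.} Now $C$ is fixed. Let $P_1=0$, so that $p=1$, and write $x=\binom{x'}{x''}$ according to $V_2=M_2\oplus P_2$. Admissibility at $y=0$ means $x''=S_2^*x'$. Thus $T=x'-S_2x''$. It follows that the graph of $(S_2(y),T(y))$ in $V_2\oplus M_1$ is spanned by the ranges of $\ell_2(y)$ and $\binom{x(y)}1$. Since $(1-\ell_2)x=qx$, its projection is
\[
 (\ell_2\oplus0)+\ell',\qquad\text{where }\ \ell'=\gamma(\gamma^*\gamma)^{-1}\gamma^*\ \text{ and }\ \gamma=\binom{qx}1 .
\]
From \eqref{approx} and $\|qx-x_0\|_C\le b\theta$ we get $\gamma^*\gamma\ge b^{-1}e^{2C|y|^2}$ for small $\theta$. For $\partial=\nabla_j$ or $\delta_j$, the derivative $\partial\ell'$ is the sum of $(1-\ell')(\partial\gamma)(\gamma^*\gamma)^{-1}\gamma^*$ and its adjoint. As $(1-\ell')\gamma=0$, we may replace $\partial\gamma$ by $(\nabla_j-2Cy_j)\gamma$ or $(\delta_j+2iCy_j)\gamma$. These are $O(e^{C|y|^2})$ by \eqref{cauchy}. Hence $\partial\ell'$ is bounded.
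\end{proof}

\begin{theorem}\label{embedding}
Let $\kappa_d=N^2+(N+1)d$. If $P$ and $M$ are covariant modules with $\dim P+\kappa_d/\nu<\dim M$, then there is a Gaussian isometry $P\to M$.
\end{theorem}
\begin{proof}
By Lemma \ref{basic}(1) there is a covariant module $F$ whose dimension $f>0$ satisfies
\[
 N(Nf+\rho)+\rho<\dim M-\dim P .
\]
Let $m\ge0$ be the least integer with $\dim P-mf\le Nf+\rho$. Starting from the zero maps, apply Proposition \ref{step} repeatedly with $P_1=0$ and $M_1=F$. We obtain tame isometries $S_1\colon F^m\to P$ and $S_2\colon F^m\to M$. In particular $mf\le\dim P$, and so
\[
 N(\dim P-mf)+\rho<\dim M-\dim P\le\dim M-mf .
\]
One more application of the proposition gives a Gaussian $T\colon P\to M$ with $T^*T=1-S_1S_1^*$ and $S_2^*T=0$. Then $S_2S_1^*+T$ is a Gaussian isometry.
\end{proof}

\section{Consequences for Gabor analysis}
For atoms in $M^1$, the Parseval property \eqref{expansion} is equivalent to the module identity
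\begin{equation}\label{module}
 f=\sum_{i=1}^n\lip f{g_i}\,g_i\qquad(f\in M^1),
\end{equation}
because the right side is the frame operator applied to $f$. We use the following known classification. Existence is due to \cite{etv} and necessity to \cite{ckp,cp}. The statement in this form is \cite[Theorem 1.5]{cp}.

\begin{theorem}\label{count}
If $n\ge n(\Lambda)$, there is a Parseval frame $\mathcal G(g_1,\dots,g_n;\Lambda)$ with Schwartz atoms. If $n<n(\Lambda)$, there is no frame $\mathcal G(g_1,\dots,g_n;\Lambda)$ with atoms in $M^1$.
\end{theorem}

To convert analyticity into decay, note that \eqref{weyl} gives
\begin{equation}\label{shift}
 V_\varphi g(z)=e^{i\zeta\cdot z}\big\langle W(\zeta)g,\pi(z)W(\bar\zeta)\varphi\big\rangle
\end{equation}
for real $\zeta$. The identity persists along any complex line on which $W(\zeta)g$ extends to an entire $L^2$-valued function. Moreover, $W(iy)\varphi$ is a time-frequency shift of $\varphi$ times a scalar of modulus $e^{O(|y|^2)}$.

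\begin{proposition}\label{oka}
The atoms of any Parseval frame with Schwartz atoms can be approximated in $M^1$ by the atoms of Parseval frames of the same size that lie in $M^1_v$ for every weight $v$.
\end{proposition}
\begin{proof}
Write the atoms as a column $g$, and let $[f,g]$ be the matrix with entries $\lip{f_i}{g_k}$. Then \eqref{module} says that $[f,g]g=f$ for all columns $f$. This property passes from $g$ to $Ug$ for unitary $U$, since $[f,Ug]=[f,g]U^*$.

We first treat one direction. Let $v$ be a weight and let $g$ be Parseval with entries in $M^1_{v(1+|z_j|)}$. We claim that $g$ can be approximated in $M^1_v$ by Parseval columns with entries in $M^1_{v\exp(2|z_j|)}$.

We have $V_\varphi\delta_jg=-iz_jV_\varphi g-V_{\delta_j\varphi}g$, so $\delta_jg$ has entries in $M^1_v$. Put $Q=[g,g]$ and $Y=[\delta_jg,g]$. Then $Q$ is a projection, and
\[
 Qg=g,\qquad Yg=\delta_jg,\qquad YQ=Y,\qquad\delta_jQ=Y+Y^*.
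\]
From $Q(\delta_jQ)Q=0$ we get $QY+Y^*Q=0$. So $X=Y-Y^*(1-Q)\in M_n(\mathcal A^1_v)$ is skew-adjoint, and $\delta_jg=Xg$. Take $U$ and $X'$ from Lemma \ref{gauge}. The column $g'=Ug$ is Parseval, is close to $g$ in $M^1_v$, and satisfies $\delta_jg'=X'g'$.

The function $s\mapsto\alpha_{se_j}(X')$ is entire with values in $M_n(\mathcal A^1_v)$. Hence so is the solution of $u'(s)=\alpha_{se_j}(X')u(s)$ with $u(0)=1$. For real $s$, both $W(se_j)g'$ and $u(s)g'$ solve the same initial value problem in $L^2$, so they agree. Thus $W(se_j)g'$ is entire with values in $(M^1_v)^n$. Taking $\zeta=\pm2ie_j$ in \eqref{shift} gives $e^{\pm2z_j}V_\varphi g'\in L^1_v$, which proves the claim.

Now let $v_R(z)=e^{R\sum|z_i|}$, and let $g^{(R)}$ be Parseval with entries in the space with weight $v_R\prod(1+|z_i|)$. Apply the claim for $j=1,\dots,r$ in turn, with
\[
 v=v_R\prod_{i<j}e^{2|z_i|}\prod_{i>j}(1+|z_i|).
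\]
We obtain a Parseval column $g^{(R+1)}$ with entries in $M^1_{v_{R+2}}$, within $2^{-R}\eps$ of $g^{(R)}$ in $M^1_{v_R}$. Since $\prod(1+|z_i|)\le v_1$, the procedure can be repeated. Start with the given atoms as $g^{(0)}$. The sequence converges in every $M^1_{v_R}$, its limit is within $2\eps$ of $g^{(0)}$ in $M^1$, and \eqref{module} passes to the limit. Every weight is dominated by a multiple of some $v_R$.
\end{proof}

\begin{theorem}[Main result]\label{main}
Let $\Lambda$ be any lattice in $\R^{2d}$.
\begin{enumerate}
\item For every $n\ge n(\Lambda)$ there is a Parseval frame $\mathcal G(g_1,\dots,g_n;\Lambda)$ with $|V_\varphi g_i(z)|\le K_ae^{-a|z|}$ for all $a>0$.
\item If $n>\vol(\Lambda)+\kappa_d/\nu$, the atoms can be chosen with $|V_\varphi g_i(z)|\le Ke^{-\beta|z|^2}$ for some $\beta>0$. For irrational $\Lambda$ this applies to every $n\ge n(\Lambda)$.
\item For every weight $v$, the space $M^1_v(\R^d)$ is a finitely generated projective $\mathcal A^1_v(\Lambda,c)$-module, and its minimal number of generators is $n(\Lambda)$. The atoms in {\rm(1)} form a tight module frame for it. They also form a multi-window Gabor frame for $M^{p,q}_m(\R^d)$, for all $1\le p,q\le\infty$ and every $m$ that is moderate with respect to some weight.
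\end{enumerate}
\end{theorem}
\begin{proof}
(1) Combine Theorem \ref{count} with Proposition \ref{oka} and the inclusion $V_\varphi M^1_v\subset L^\infty_v$.

(2) Theorem \ref{embedding} gives a Gaussian isometry $S\colon E\to A^n$. Let $g_i$ be the image under $S^*$ of the $i$th standard basis vector. Then $Sf=(\lip f{g_i})_i$, and $S^*S=1$ is the identity \eqref{module}. The basis vectors are fixed by $W$, so $W(\zeta)g_i$ is entire and $\|W(iy)g_i\|_2\le Ke^{C|y|^2}$. By \eqref{shift},
\[
 |V_\varphi g_i(z)|\le Ke^{C'|y|^2-y\cdot z}\qquad\text{for all }y\in\R^r.
\]
Take $y=z/(2C')$.

(3) The atoms in (1) lie in $M^1_v$. By \eqref{module}, the map $f\mapsto(\lip f{g_i})_i$ exhibits $M^1_v$ as a direct summand of $(\mathcal A^1_v)^n$. Conversely, suppose that $h_1,\dots,h_l$ generate $M^1_v$, and write $g_i=\sum_ka_{ik}h_k$. Then $\lip f{g_i}=\sum_k\lip f{h_k}a_{ik}^*$. Taking $L^2(\tau)$-norms gives
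\[
 \|f\|_2^2=\sum_{i,\lambda}|\langle f,\pi(\lambda)g_i\rangle|^2\le K\sum_{k,\lambda}|\langle f,\pi(\lambda)h_k\rangle|^2 .
\]
So the $h_k$ generate a frame, and $l\ge n(\Lambda)$ by Theorem \ref{count}.

Finally let $m$ be $v$-moderate. Analysis and synthesis with atoms in $M^1_v$ are bounded between $M^{p,q}_m$ and its associated sequence space, see \cite{fegr89} and \cite[Chapter 12]{gr01}. The expansion \eqref{expansion} holds on $M^1_v$, and hence on $M^{p,q}_m$ by duality. It converges in norm for $p,q<\infty$ and weak$^*$ otherwise.
\end{proof}

The inversion formula for $V_\varphi$ turns the bound in (2) into \eqref{gauss}, with a smaller $\beta$. In other words, the atoms lie in the Gelfand--Shilov space $S^{1/2}_{1/2}$. By Hardy's theorem, no nonzero function satisfies \eqref{gauss} with $\beta>\pi$, so the exponent $2$ cannot be raised.

\begin{corollary}
For every lattice and every weight, $M^1_v(\R^d)$ is an equivalence bimodule between $\mathcal A^1_v(\Lambda,c)$ and $\mathcal A^1_v(\Lambda^\circ,\overline c)$, in the sense that the span of each inner product is the whole algebra.
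\end{corollary}
\begin{proof}
The associativity $\lip fg\,h=f\langle g,h\rangle_{\Lambda^\circ}$ holds on $M^1$, see \cite{ri88,lu09}. Together with \eqref{module} it gives $\sum\langle g_i,g_i\rangle_{\Lambda^\circ}=1$. Theorem \ref{main} for $\Lambda^\circ$ gives in the same way $h_i\in M^1_v$ for which $\sum\lip{h_i}{h_i}$ is a nonzero multiple of $1$. Both spans are ideals.
\end{proof}

In \cite{lu09} the notion of Morita equivalence for these subalgebras includes spectral invariance, which does require the GRS condition. The corollary shows that the module-theoretic statement does not.

\section{Conclusion}
The GRS condition governs the inverse of a given frame operator, but it places no restriction on the existence of tight frames or on the number of their atoms. For irrational lattices, the density condition $\vol(\Lambda)<n$ alone yields tight frames of Gaussian decay.

For rational lattices the condition $n\ge n(\Lambda)$ reads $\nu\cdot(n-\vol(\Lambda))\ge d$, whereas our Gaussian construction needs $\nu\cdot(n-\vol(\Lambda))>\kappa_d$. If $\nu>\kappa_d$, this costs at most one extra atom. We have not tried to optimize $\kappa_d$ or the rate $\beta$. Between the two thresholds we obtain only decay faster than every exponential, and we do not know whether Gaussian decay is possible there. The simplest case that we leave open is a single atom for the lattice $\Z\times\frac12\Z$.

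\end{document}
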